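\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\MR}{\mathrm{MR}}

\title{On Strongly Minimal Expansions of Countable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two countable strongly minimal structures with the definable multiplicity property can be identified along a bijection so that the resulting structure is strongly minimal. In particular, $(\Q,+,0)$, the field of algebraic numbers and the algebraic closures of the finite fields have proper strongly minimal expansions, as well as expansions of every finite Morley rank. As an application, we determine the torsion-free abelian groups whose superstable expansions of finite Lascar rank are all one-based.
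\end{abstract}

\maketitle

\section{Introduction}

Given a tame structure, one may ask whether a new relation can be added to it, on the same universe, without losing tameness. The answer depends on the structure and not only on its theory, and it is most delicate for the smallest models.

Pillay and Steinhorn \cite{PiSt} showed that $(\N,\le)$ has no proper o-minimal expansion, whereas Marker \cite{Marker} found a proper strongly minimal expansion of $(\N,s)$. Palac\'in and Sklinos \cite{PS} proved that $(\Z,+,0)$ has no proper superstable expansion of finite Lascar rank, and that all such expansions of $(\Z^n,+,0)$ are one-based. Conant and Pillay \cite{CP} extended the first result to stable expansions of finite weight. Much of the later work, such as \cite{Conant,CDHJR,Gioiello}, deals with expansions of infinite rank. In the opposite direction, Hrushovski \cite{Hr} showed that two countable strongly minimal theories with the definable multiplicity property, in disjoint languages, are reducts of a single strongly minimal theory. Hasson \cite{Hasson} and Ziegler \cite{Ziegler} extended his method to finite Morley rank.

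These fusion theorems concern theories, and they provide expansions of saturated structures. They do not apply to $(\Q,+,0)$ or to the fields $\overline{\Q}$ and $\overline{\F}_p$. Indeed, the construction rests on the inequality $\dim_1X+\dim_2X\ge|X|$. If the first reduct is $\overline{\Q}$, then $\dim_1$ vanishes, and the inequality asks the whole universe to be independent in the second reduct. Thus one might suspect that such small structures are rigid, as $(\Z,+,0)$ is. Our main result says that they are not: fusion can be carried out on any prescribed countable models.

Recall that a theory of finite Morley rank has the \emph{definable multiplicity property} (DMP) if Morley rank and degree are definable in every definable family. Morley rank is \emph{additive} if $\MR(ab/C)=\MR(a/Cb)+\MR(b/C)$, which is automatic in strongly minimal theories. Algebraically closed fields have the DMP \cite{Hr}. So do strongly minimal one-based groups, since there the members of a definable family are Boolean combinations of cosets of finitely many fixed subgroups.

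\begin{thmIntro}\label{Main}
Let $M$ and $D$ be countably infinite structures in countable languages, both with the DMP. Suppose that $D$ is strongly minimal, and that $M$ has additive finite Morley rank $\rho$ and Morley degree one. Let $k$ be a positive multiple of $\rho$. Then there is a bijection $f\colon M\to D^k$ such that $D$ remains strongly minimal when the relations of $M$ are transported to $D^k$ along $f$. Moreover, every finite partial bijection extends to $2^{\aleph_0}$ such bijections.
\end{thmIntro}

For $\rho=k=1$ this is a fusion of two given strongly minimal structures. For instance, there is a bijection between $\overline{\F}_2$ and $\overline{\Q}$ for which the set with both field structures is strongly minimal. We call an expansion \emph{proper} if it has new definable sets, parameters being allowed.

\begin{thmIntro}\label{Expansions}
Let $M$ be a countable strongly minimal structure with the DMP in a countable language, for instance $(\Q,+,0)$, $\overline{\Q}$ or $\overline{\F}_p$. For every $k\ge1$ it has $2^{\aleph_0}$ pairwise non-interdefinable proper expansions of Morley rank $k$ and degree one. It also has a strongly minimal expansion in which its universe is an algebraically closed field of any prescribed characteristic.
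\end{thmIntro}

This allows us to find the exact range of the rigidity discovered in \cite{PS}. A torsion-free abelian group $G$ has a superstable expansion only if $G/pG$ is finite for every prime $p$, and in that case $G$ itself has Lascar rank one, unless it is trivial.

\begin{thmIntro}\label{Groups}
Let $G\neq0$ be a torsion-free abelian group with $G/pG$ finite for every prime $p$.
\begin{enumerate}[(1)]
\item $G$ has no proper superstable expansion of finite Lascar rank if and only if it is cyclic.
\item If $G$ has no quotient isomorphic to a Pr\"ufer group $\Z(p^\infty)$, then all its superstable expansions of finite Lascar rank are one-based. Otherwise, it has a superstable expansion of Lascar rank two interpreting an algebraically closed field of any prescribed characteristic.
\item $G$ has a superstable expansion of Lascar rank one which is not one-based if and only if it is divisible.
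\end{enumerate}
\end{thmIntro}

The rigidity statements in Theorem \ref{Groups} come from \cite{PS} and its method. Our contribution is the converse statements.

The proof of Theorem \ref{Main} has two steps. First we perform Hrushovski's collapse over an arbitrary finite base, whose predimension may be very negative, with axioms that do not depend on the base. The codes and the counting arguments are those of \cite{Hr}, in the form given by Baudisch, Martin-Pizarro and Ziegler \cite{BMZ}, and the weights are those of \cite{Ziegler}. We give full proofs because we must do without the inequality above. The second step is, to our knowledge, new. We show that any sentence true in such a fusion survives when finitely many elements are specialized to suitable elements of $M$ and $D^k$. As strong minimality can be secured one formula at a time, a Henkin construction then absorbs the whole fusion into the given structures.

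\section{Finite rank expansions of countable structures}

In this section we prove Theorems \ref{Main} and \ref{Expansions}. We use basic stability theory freely, see \cite{Pillay}.

Let $M$, $D$, $\rho$ and $k$ be as in Theorem \ref{Main}, and put $M_1=M$ and $M_2=D^k$. Let $L_1$ and $L_2$ be disjoint relational languages with a symbol for each relation on $M_1$, respectively $M_2$, which is definable with parameters in $M$, respectively $D$. Put $L=L_1\cup L_2$ and $T_i=\mathrm{Th}(M_i)$. Each $T_i$ is countable and has quantifier elimination, the DMP and additive Morley rank. Every element of $M_i$ is defined by a predicate, and we use it as a constant. Fix $o\in D$ and let $S$ be the predicate for $D\times\{o\}^{k-1}$. In $T_2$ the set $S$ is strongly minimal, and the coordinate maps identify the universe with $S^k$.

Let $r_1$ be $k/\rho$ times the Morley rank of $T_1$, and let $r_2$ be the Morley rank of $T_2$. Both take integer values, and a single element has rank at most $k$. Over any set, $T_i$ has exactly one $1$-type of rank $k$. We call its realizations \emph{$T_i$-generic}.

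From now on a \emph{structure} is an $L$-structure, possibly empty, whose reduct to $L_i$ embeds in a model of $T_i$ for $i=1,2$. We view it as a subset of the monster models of both theories, and an index $i$ refers to $T_i$. For finite $X$ set
$$\delta(X/B)=r_1(X/B)+r_2(X/B)-k\,|X\setminus B|.$$
A subset $B$ of $A$ is \emph{strong}, written $B\le A$, if $\delta(X/B)\ge0$ for every finite $X\subseteq A$. We stress that the empty set is not required to be strong. We have
$$\delta(XY/B)=\delta(X/BY)+\delta(Y/B)\quad\text{and}\quad \delta(X/C)\le\delta(X/B\cup(X\cap C))$$
for $B\subseteq C$. It follows that $\le$ is transitive. If $B\le A$ and $X\subseteq A$ has $\delta(X/B)=0$, then $BX\le A$. If $B\le A$, then any finite $X\subseteq A$ lies in a finite $Y$ with $BY\le A$, namely one which minimizes $\delta(Y/B)$.

Being strong is expressed by a set $\Sigma(\bar x)$ of universal formulas, which depends only on the length of $\bar x$. It says that no tuple $\bar y$ of $l$ distinct elements outside $\bar x$ satisfies $\chi_1(\bar y,\bar x)\wedge\chi_2(\bar y,\bar x)$, whenever all instances of the $L_i$-formula $\chi_i$ have rank $r_i$ at most $t_i$ and $t_1+t_2<kl$. By definability of rank, a tuple satisfies $\Sigma$ if and only if it is strong.

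Suppose that $A\setminus B$ is finite and non-empty, that $\delta(A/B)=0$, and that $\delta(A'/B)>0$ whenever $B\subsetneq A'\subsetneq A$. If some $a\in A\setminus B$ is algebraic over $B$ in one of the theories, then $\delta(a/B)\le0$. So $A=Ba$, and $a$ is generic over $B$ in the other theory. In this case we call the extension \emph{algebraic}, and otherwise \emph{prealgebraic}. Every finite strong extension with $\delta=0$ is a tower of extensions of these two kinds.

\begin{definition}
A \emph{code} of $T_i$ consists of a formula $\phi(x,y)$, where $x=(x_1,\dots,x_n)$ and $y$ is an imaginary variable, of integers $t_s$ for $s\subseteq\{1,\dots,n\}$, and of an $\emptyset$-definable function $F$ of $m\ge1$ tuples, such that every non-empty instance $\phi(x,b)$ satisfies the following.
\begin{enumerate}[(i)]
\item It has Morley degree one, and its solutions have distinct coordinates. We write $p_b$ for its global generic type, and we say that this type is \emph{coded} by $\phi$.
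\item Every solution $e$ has $r_i(e/be_s)\le t_s$ for all $s$, with equality if $e\models p_b|b$.
\item $F(e_1,\dots,e_m)=b$ for every Morley sequence $e_1,\dots,e_m$ of $p_b$ over $b$.
\end{enumerate}
\end{definition}

By (iii), the parameter $b$ is a canonical base of $p_b$.

\begin{lemma}\label{Codes}
There is a countable set $\mathcal C_i$ of codes of $T_i$, divided into finite classes, such that every global type with distinct coordinates is coded by a member of $\mathcal C_i$, and two members which code the same type up to a permutation of the variables lie in the same class.
\end{lemma}
\begin{proof}
Let $p$ be such a type. By $\omega$-stability it has a single imaginary $b$ as canonical base. Choose $\phi(x,b)\in p$ of the same rank as $p$ and of degree one, implying that the coordinates are distinct. Let $e\models p|b$ and $t_s=r_i(e/be_s)$. By additivity, the fibre through $e$ of the projection of $\phi(x,b)$ to the coordinates $s$ has rank $t_s$. Discard from $\phi(x,b)$ the points which lie in a fibre of larger rank, for some $s$. As $b$ is definable over a Morley sequence of $p$, we can also find $m$ and $F$ as in (iii) for this instance. By the DMP, conditions (i)--(iii) are first-order in the parameter. Restricting $y$ accordingly, we obtain a code for $p$.

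Now enumerate all codes. Delete from each one the instances whose generic type is, up to a permutation of the variables, coded by an earlier code. This is a definable condition on the parameter, since two sets of the same rank and of degree one have the same generic type exactly when their intersection has full rank. Each class consists of one of the resulting codes and all its permutations.
\end{proof}

A \emph{prealgebraic code} is a pair $c=(\phi^1,\phi^2)\in\mathcal C_1\times\mathcal C_2$, with the same number $n=n_c$ of variables, such that
$$t^1_\emptyset+t^2_\emptyset=kn,\qquad t^1_s+t^2_s<k(n-|s|)\ \text{ for }\ \emptyset\ne s\subsetneq\{1,\dots,n\},$$
and $t^i_s<t^i_\emptyset$ for $i=1,2$ and all singletons $s$. The last condition says that the generic types have no algebraic coordinate. Adding dummy arguments, we let $F^1$ and $F^2$ have the same number $m_c$ of arguments.

A \emph{parameter} for $c$ is a pair $b=(b^1,b^2)$ for which both instances $\phi^i(x,b^i)$ are non-empty. It is \emph{algebraic over $B$} if $b^i\in\acl_i^{\rm eq}(B)$ for both $i$. A \emph{solution} of $(c,b)$ is a tuple satisfying both instances, and it is \emph{generic over $B$} if it realizes $p_{b^i}|Bb^i$ for both $i$. If $b$ is algebraic over $B$, then adjoining a generic solution gives a prealgebraic extension of $B$. By Lemma \ref{Codes}, every prealgebraic extension of $B$ arises in this way.

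\begin{lemma}\label{Solutions}
Let $b$ be algebraic over $B$, and let $e$ be a solution of $(c,b)$ which is not contained in $B$. Then $\delta(e/B)\le0$. If equality holds, then $e$ is disjoint from $B$ and generic over $B$.
\end{lemma}
\begin{proof}
Let $s$ be the set of positions at which $e$ has an entry in $B$. Then $r_i(e/B)\le t^i_s$, and so $\delta(e/B)\le t_s^1+t_s^2-k(n_c-|s|)$. This bound is negative if $s\neq\emptyset$. If $s=\emptyset$ it is zero, and it is attained only by generic solutions.
\end{proof}

A \emph{$c$-sequence} with parameter $b$ is a finite set of pairwise disjoint solutions of $(c,b)$ such that, for both $i$, the function $F^i$ takes the value $b^i$ on any $m_c$ distinct members. Solutions which are successively generic over their predecessors form a $c$-sequence. For a fixed length at least $m_c$, being a $c$-sequence is expressed by the conjunction of an $L_1$-formula and an $L_2$-formula.

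Enumerate the prealgebraic codes as $c_0,c_1,\dots$ and fix integers
$$\mu(c_j)\ge k\,m_{c_j}n_{c_j}+2m_{c_j}+j.$$
Call a $c$-sequence \emph{long} if it has $\mu(c)+1$ members, and let $\K$ be the class of structures without long sequences. It is a universal class.

\begin{lemma}\label{Count}
Let $C\in\K$.
\begin{enumerate}[(1)]
\item If $a$ is an element which is $T_i$-generic over $C$ for some $i$, and $a\notin C$, then $C\le Ca$ and $Ca\in\K$.
\item Let $Ca$ be a prealgebraic extension of $C$, where $a$ enumerates the new elements, and let $E$ be a long $c_j$-sequence in $Ca$ with parameter $b$. Then one of the following holds.
\begin{enumerate}[(a)]
\item The parameter $b$ is algebraic over $C$, one member of $E$ is a permutation of $a$ and is generic over $C$, and the others lie in $C$.
\item The parameter $b$ is not algebraic over $C$, and at least $m_{c_j}+j$ members of $E$ are contained in $a$.
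\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\delta(a/C)\ge0$. In a long $c$-sequence in $Ca$, exactly one member $e$ contains $a$. The others lie in $C$, so the parameter is algebraic over $C$. By Lemma \ref{Solutions}, $e$ consists of $a$ alone and is generic over $C$. Hence $r_1(a/C)$ and $r_2(a/C)$ are positive and have sum $k$, contrary to the hypothesis.

(2) Write $m=m_{c_j}$ and $n=n_{c_j}$. Suppose that $b$ is algebraic over $C$. Some $e\in E$ is not contained in $C$, as $C\in\K$. Since $C\le Ca$, Lemma \ref{Solutions} shows that $e$ is disjoint from $C$ and generic over $C$, with $\delta(e/C)=0$. As the extension is prealgebraic, $e$ exhausts $a$. This gives (a).

Suppose that $b$ is not algebraic over $C$. Then at most $m-1$ members of $E$ lie in $C$. Let $l$ members meet both $C$ and $a$. If $l>m$, adjoin them to $C$ one at a time. The first $m$ have predimension at most $km(n-1)$ over $C$, and they make $b$ definable. By Lemma \ref{Solutions}, each further one lowers the predimension by at least $1$. As $C\le Ca$, we get $l\le m+km(n-1)\le kmn$, and this bound is trivial if $l\le m$. So at least $\mu(c_j)+1-(m-1)-kmn\ge m+j$ members are contained in $a$.
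\end{proof}

\begin{proposition}\label{Axioms}
There is an $L$-theory $T^*$ whose models are the models of $T_1\cup T_2$ which lie in $\K$ and have no prealgebraic extension in $\K$. Every finite $B\in\K$ is strong in some model of $T^*$.
\end{proposition}
\begin{proof}
Let $N\in\K$ be a model of $T_1\cup T_2$. Let $c$ be a prealgebraic code, $b$ a parameter for $c$ in $N$, and $a$ a generic solution of $(c,b)$ over $N$. Suppose that $Na$ contains a long $c_j$-sequence. In case (a) of Lemma \ref{Count}, the two components of $c_j$ lie in the same classes as those of $c$. In case (b) we have $j<n_c$. So $c_j$ belongs to a finite list which depends only on $c$.

For each code on the list, a candidate for a long sequence is obtained by filling every position with a coordinate of $a$ or with an entry of a tuple $z$ from $N$. There are finitely many ways to do this. For each of them, the candidate is a long sequence if and only if a certain $L_1$-formula over $z$ belongs to $p_{b^1}$ and a certain $L_2$-formula over $z$ belongs to $p_{b^2}$. By definability of rank this is first-order in $b$ and $z$. Hence one sentence says that $Na\notin\K$ for all parameters $b$ for $c$. These sentences, together with $T_1\cup T_2$ and the axioms of $\K$, form $T^*$.

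For the second assertion, build a countable chain of strong extensions in $\K$, starting with $B$, using two kinds of steps. Let $C$ be the current structure. If a consistent $L_i$-formula in one variable over $C$ has no solution in $C$, adjoin a solution which is generic over $C$ in the other theory. This is allowed by Lemma \ref{Count}(1). Given $(c,b)$ with $b$ algebraic over $C$, adjoin generic solutions one after another for as long as the result stays in $\K$. They form a $c$-sequence, so the process stops. The long sequence which then prevents a further generic solution also prevents one over any larger structure. If every task is eventually treated, the union of the chain is a model of $T^*$.
\end{proof}

We now describe the models of $T^*$ which have a finite strong subset. Without an index, $\acl$ is taken in the language $L$.

\begin{lemma}\label{Zero}
Let $N\models T^*$, and let $B\le N$ be finite.
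\begin{enumerate}[(1)]
\item Every algebraic or prealgebraic extension $A\in\K$ of $B$ has a strong embedding into $N$ over $B$.
\item If $Y\subseteq N$ is finite and $\delta(Y/B)=0$, then $Y\subseteq\acl(B)$.
\item If $a\in S(N)\setminus\acl(B)$, then $\delta(a/B)=1$ and $Ba\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $A=Ba$. As $\delta(a/B)=0$, any embedding over $B$ is strong. If $a$ is algebraic over $B$ in $T_i$, then $N$ contains a realization of $\tp_i(a/B)$. Since $B\le N$, this realization is generic over $B$ in the other theory, and we are done.

Suppose that the extension is prealgebraic. Make $a$ independent from $N$ over $B$ in both theories. No coordinate of $a$ is algebraic over $B$ in either theory, so $a$ is disjoint from $N$. By independence, $Na$ is a prealgebraic extension of $N$, and $\delta(X/A)=\delta(X/B)\ge0$ for finite $X\subseteq N$. Thus $A\le Na$. As $N\models T^*$, there is a long sequence $E$ in $Na$, say with parameter $b$. We apply Lemma \ref{Count}(2).

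In case (b), the parameter $b$ is algebraic over $A$. As $A\in\K$, some $e\in E$ is not contained in $A$. By Lemma \ref{Solutions}, $e$ lies in $N\setminus B$ and is generic over $A$. So $b^i$ is a canonical base of the strong type of $e$ over $A$ in $T_i$. But $e$ is independent from $A$ over $B$. Hence $b$ is algebraic over $B$, which contradicts (b).

So we are in case (a). Some $e\in E$ is a permutation of $a$ and is generic over $N$. As $e$ is independent from $N$ over $B$, the parameter $b$ is algebraic over $B$. As $A\in\K$, another member $e'\in E$ is not contained in $B$, and it lies in $N$. By Lemma \ref{Solutions} it is generic over $B$. Hence $e\mapsto e'$ embeds $A$ into $N$ over $B$.

(2) Decomposing $BY$ into a tower, we may assume that it is a prealgebraic extension of $B$. Then it is generated by a solution of some $(c,b)$, with $b$ algebraic over $B$, and it suffices to see that $(c,b)$ has finitely many solutions in $N$. Otherwise, choose solutions $e_1,e_2,\dots$ with $e_{l+1}$ not contained in $B_l=Be_1\dots e_l$. By induction and Lemma \ref{Solutions}, $B_l\le N$ and $e_{l+1}$ is generic over $B_l$. This produces a long sequence in $N$.

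(3) By (2), we have $\delta(Y/B)\ge1$ for every finite $Y\subseteq N$ containing $a$. On the other hand, $\delta(a/B)\le k+1-k=1$ because $a\in S$.
\end{proof}

Note that an element $a\in S$ with $\delta(a/B)=1$ is $T_1$-generic and not $T_2$-algebraic over $B$. This determines the structure $Ba$ up to isomorphism over $B$.

\begin{proposition}\label{Complete}
Every isomorphism between finite strong subsets of models of $T^*$ is elementary. In a model of $T^*$ with a finite strong subset, the set $S$ is strongly minimal.
\end{proposition}
\begin{proof}
Strong finite sets remain strong in elementary extensions, so we may work with $\omega$-saturated models. Let $N$ be one, let $B\le N$ be finite, and let $B\le A\in\K$ with $A$ finite. We claim that $A$ has a strong embedding into $N$ over $B$.

Using Lemma \ref{Count}(1), first adjoin to $A$ the missing coordinates, in $S$, of its elements, making them $T_1$-generic. We may thus assume that $A\subseteq\acl_2(A\cap S)$. We proceed by induction on $|A\setminus B|$. If $\delta(A'/B)=0$ for some $A'$ with $B\subsetneq A'\subseteq A$, take a minimal such $A'$. Then $A'\le A$, and Lemma \ref{Zero}(1) embeds $A'$ strongly. We continue with $A'$ in place of $B$.

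Otherwise $\delta(A'/B)\ge1$ for all such $A'$. If $A\ne B$, there is some $a\in(A\cap S)\setminus B$, since if not, any element of $A\setminus B$ would be $T_2$-algebraic over $B$ and have predimension at most $0$. Then $\delta(a/B)=1$ and $Ba\le A$. By saturation there is an element of $S(N)\setminus\acl(B)$, and by Lemma \ref{Zero}(3) sending $a$ to it embeds $Ba$ strongly. This proves the claim.

By the claim, the isomorphisms between finite strong subsets of two $\omega$-saturated models form a back-and-forth system, if there are any. This gives the first assertion. Together with Lemma \ref{Zero}(3), it shows that $S$ has a unique non-algebraic type over every finite strong set. If there is one such set, then every finite set is contained in one. So $S$ is strongly minimal.
\end{proof}

We turn to the second step. A finite partial bijection $g$ from $M_1$ to $M_2$ defines a structure $B_g$ on its domain, with the $L_1$-relations coming from $M_1$ and the $L_2$-relations pulled back from $M_2$. Call $g$ \emph{admissible} if $B_g\in\K$. In this case put
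$$T_g=T^*\cup\{u=g(u):u\in\dom(g)\}\cup\Sigma(\dom(g)).$$
This theory is consistent by Proposition \ref{Axioms}. By Proposition \ref{Complete} it is complete, and $S$ is strongly minimal in it. We identify $T_g$ with its deductive closure.

The predimension of $B_g$ is $-k|B_g|$. It is because $T^*$ tolerates such bases that the following lemma holds.

\begin{lemma}[Specialization]\label{Special}
Let $N\models T^*$, let $\bar a$ enumerate a finite strong subset of $N$, and let $\varphi$ be an $L$-formula with $N\models\varphi(\bar a)$. There are formulas $\theta_i\in\tp_i(\bar a)$, for $i=1,2$, with the following property. Whenever $M_1\models\theta_1(\bar u)$ and $M_2\models\theta_2(\bar v)$, the map $h\colon\bar u\mapsto\bar v$ is an admissible partial bijection and $T_h\vdash\varphi(\bar u)$.
\end{lemma}
\begin{proof}
By Proposition \ref{Complete},
$$T^*\cup\Sigma(\bar x)\cup\tp_1(\bar a)\cup\tp_2(\bar a)\vdash\varphi(\bar x).$$
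By compactness, the two types can be replaced by single formulas $\theta_1$ and $\theta_2$. We may assume that each says that the variables are distinct. A structure with $|\bar a|$ elements can contain a long $c_j$-sequence only if $j<|\bar a|$. So its membership in $\K$ is expressed by one quantifier-free formula, which holds of $\bar a$. Strengthening the $\theta_i$, we may assume that $\theta_1\wedge\theta_2$ implies this formula.

Then $h$ is admissible. In a model of $T_h$, the tuple $\bar u=\bar v$ satisfies $\Sigma$, $\theta_1$ and $\theta_2$, and therefore $\varphi$.
\end{proof}

The formulas $\theta_i$ do have solutions in $M_i$, because $M_i$ is a model of $T_i$. If a coordinate of $\bar a$ is a constant from $M_i$, we always choose $\theta_i$ so that it says so. In particular, if $N\models T_g$ and $\bar a$ includes $B_g$, then $h$ extends $g$.

\begin{proof}[Proof of Theorem \ref{Main}]
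Let $g_0$ be a finite partial bijection from $M_1$ to $M_2$. Choose $\mu$ with all its values at least $|B_{g_0}|$, so that $g_0$ is admissible.

A \emph{condition} is a pair $(g,\sigma)$, where $g$ is admissible and $\sigma\in T_g$. A condition $(h,\tau)$ \emph{extends} it if $h\supseteq g$ and $\tau\vdash\sigma$. We claim that any condition $(g,\sigma)$ has an extension $(h,\tau)$ meeting any given one of the following requirements.
\begin{enumerate}[(a)]
\item For a given sentence $\chi$, the sentence $\tau$ implies $\chi$ or implies $\neg\chi$.
\item For a given formula $\varphi(x,\bar y)$ there is an integer $l$ such that $\tau$ implies that, for all $\bar y$, either $\varphi(x,\bar y)$ or its negation has at most $l$ solutions in $S$.
\item For a given formula $\varphi(x)$, the sentence $\tau$ implies $\neg\exists x\,\varphi(x)$, or it implies $\varphi(u)$ for some $u\in\dom(h)$.
\end{enumerate}
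For (a) and (b) we can keep $h=g$, as $T_g$ is complete and $S$ is strongly minimal in it. The same is true for (c) if $T_g\vdash\neg\exists x\,\varphi(x)$. Otherwise, take $N\models T_g$ and a solution $a_1$ of $\varphi$ in $N$. As $B_g\le N$, there is a finite strong tuple $\bar a$ which begins with $a_1$ and includes $B_g$. Apply Lemma \ref{Special} to the formula $\varphi(x_1)\wedge\sigma$. We obtain an admissible $h\supseteq g$ and some $u\in\dom(h)$ with $\varphi(u)\wedge\sigma\in T_h$, as required.

There are countably many requirements. So there is a chain of conditions $(g_l,\sigma_l)$, for $l<\omega$, which starts with $g_0$ and meets them all. Put $f=\bigcup_l g_l$, and let $T_\infty$ be the set of consequences of the $\sigma_l$. This theory is consistent, it is complete by (a), and $S$ is strongly minimal in it by (b). If a sentence belongs to $T_{g_l}$ for all large $l$, then no $\sigma_l$ implies its negation, so it belongs to $T_\infty$. Hence $T_\infty$ contains $T_1\cup T_2$ and the sentences $u=f(u)$ for $u\in\dom(f)$.

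Applying (c) to the formulas $x=u$ and $x=v$, for $u\in M_1$ and $v\in M_2$, we see that $f$ is a bijection from $M_1$ onto $M_2$. Let $N\models T_\infty$, and let $N_0$ be its set of constants. The elements of $N_0$ are $\emptyset$-definable, and by (c) every consistent formula in one variable has a solution in $N_0$. So $N_0\preceq N$ by the Tarski--Vaught test. The structure $N_0$ is precisely $M_1$ and $M_2$ identified along $f$, and $S$ is strongly minimal in it. Identifying $S$ with $D$ and the universe with $S^k$, we conclude that $f$ is as desired.

It remains to find $2^{\aleph_0}$ such bijections. Given a condition $(g,\sigma)$, take $N\models T_g$ and a finite strong tuple $\bar a$ which includes $B_g$ and an element that is not a constant from $M_2$. Apply Lemma \ref{Special} to $\sigma$. The formula $\theta_2$ is not algebraic, so it has two different solutions in $M_2$. Keeping $\bar u$ fixed, we get two extensions $(h,\sigma)$ and $(h',\sigma)$ such that $h\neq h'$ have the same domain. Thus the chain above can be replaced by a binary tree of conditions, whose branches give distinct bijections.
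\end{proof}

\begin{proof}[Proof of Theorem \ref{Expansions}]
Apply Theorem \ref{Main} with $D=(\Q,+,0)$. For each of the resulting bijections $f\colon M\to\Q^k$, expand $M$ by the pull-back of the $L_2$-structure. The universe is then in definable bijection with the $k$-th power of a strongly minimal set, so it has Morley rank $k$ and degree one. The pull-back of the addition of $\Q^k$ determines $f$ up to the countable group $\mathrm{GL}_k(\Q)$. So $2^{\aleph_0}$ different additions occur. Since $M$ and each of these expansions define only countably many relations, the first assertion follows. For the second, let $k=1$ and let $D$ be a countable algebraically closed field.
\end{proof}

\section{Superstable expansions of torsion-free abelian groups}

We now prove Theorem \ref{Groups}. Throughout the section $G$ is as in its statement, so that $G/mG$ is finite for every $m\ge1$. We write $X[m]$ for the $m$-torsion subgroup of an abelian group $X$.

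\begin{lemma}\label{Pair}
Let $H$ be a non-trivial subgroup of infinite index in $G$, such that $(G/H)[m]$ is finite for every $m\ge1$. Then $(G,+,0,H)$ is superstable of Lascar rank two, and both $H$ and $G/H$ have Lascar rank one.
\end{lemma}
\begin{proof}
As in a module, every formula is a Boolean combination of positive primitive ones, see \cite{Prest}. By the Lascar inequalities, it is therefore enough to show the following for each positive primitive formula $\varphi(x)$ without parameters: the intersection of $\varphi(G)$ with $H$, and its image in $G/H$, are each finite or of finite index.

If $\varphi(G)\neq0$, choose a homomorphism $G\to\Q$ sending some solution to $1$. Then $\varphi(1)$ holds in the pair $(\Q,\Q)$. Clearing denominators, $\varphi(m)$ holds in $(\Z,\Z)$ for some $m\ge1$, and so $mH\subseteq\varphi(G)$. The exact sequence $(G/H)[m]\to H/mH\to G/mG$ shows that $mH$ has finite index in $H$.

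Next, let $\varphi^0$ be obtained from $\varphi$ by replacing the predicate with the trivial subgroup. If $\varphi^0(1)$ holds in $\Q$, then $\varphi^0(m)$ holds in $\Z$ for some $m\ge1$, and so $mG\subseteq\varphi(G)$. If not, then by linear algebra some equation $mx=0$ with $m\ge1$ is an integer combination of the equations of $\varphi^0$. In this case the image of $\varphi(G)$ lies in the finite group $(G/H)[m]$.
\end{proof}

The next proposition is where Theorem \ref{Main} enters. It is applied to a Pr\"ufer group, which is the prime model of its theory.

\begin{proposition}\label{Field}
If $G$ has a quotient $P=G/H$ isomorphic to $\Z(p^\infty)$, then it has a superstable expansion of Lascar rank two interpreting an algebraically closed field of any prescribed characteristic.
\end{proposition}
\begin{proof}
Lemma \ref{Pair} applies to $\mathcal G=(G,+,0,H)$. Since all proper subgroups of $P$ are finite, the structure induced on $P$ is a strongly minimal one-based group. In particular it has the DMP. By Theorem \ref{Expansions}, it has a strongly minimal expansion $P'$ carrying an algebraically closed field of the given characteristic. Let $\mathcal G'$ be the expansion of $\mathcal G$ by the preimages of the relations of $P'$.

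We use the following result of \cite[Theorem A and Section 2]{CDHJR}. If the structure induced on a definable set in a superstable theory is enriched to a superstable structure, then the whole enriched theory is superstable, and the set is stably embedded with exactly the enriched structure. So $\mathcal G'$ is superstable, and $P$ has Lascar rank one in it. By the Lascar inequalities, it remains to prove that $H$ has Lascar rank one in $\mathcal G'$.

The group $H$ is not divisible, as otherwise it would be a direct summand and $P$ would embed in $G$. So the subgroups $q^lH$ are strictly decreasing for some prime $q$, and no generic type of $H$ has ordinal Morley rank.

Work in a large saturated model of $\mathrm{Th}(\mathcal G')$, and let $N$ be a small elementary substructure. Let $h\in H\setminus N$. In the sense of $\mathcal G$, the element $h$ is generic in $H$ over $N$. It is not algebraic over $N\cup P$ in $\mathcal G$, since it would then have ordinal Morley rank over $N$. As it has Lascar rank one, it is independent from $P$ over $N$. Hence two elements of $H\setminus N$ with the same $\mathcal G$-type over $N$ have the same $\mathcal G$-type over $N\cup P$. By stable embeddedness \cite[Appendix]{CH}, they are conjugate under an automorphism of the $\mathcal G$-structure which fixes $N\cup P$ pointwise. Such an automorphism also preserves the $\mathcal G'$-structure.

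Thus, in $\mathcal G'$, there are at most $2^{\aleph_0}$ non-algebraic types in $H$ over any model. A global type which forks over $\emptyset$ has unboundedly many conjugates. So no non-algebraic type in $H$ forks over $\emptyset$, which means that $H$ has Lascar rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Groups}]
(1) For cyclic $G$ this is \cite[Theorem 1]{PS}. If $G$ is not cyclic, let $H$ be a non-trivial cyclic subgroup. It has infinite index, and multiplication by $m$ embeds $(G/H)[m]$ into $H/mH$. By Lemma \ref{Pair}, naming $H$ gives an expansion of Lascar rank two, which is therefore proper.

(2) In view of Proposition \ref{Field}, suppose that $G$ has no Pr\"ufer quotient. Pr\"ufer groups are injective, so no subgroup of $G$ has a Pr\"ufer quotient either. In particular $G$ contains no free abelian group of infinite rank, and it embeds in some $\Q^n$. An $\omega$-stable abelian group is the direct sum of a divisible group and a group of bounded exponent \cite{Macintyre}. Non-trivial divisible groups have Pr\"ufer quotients, and sections of $\Q^n$ of bounded exponent are finite. Hence no infinite section of $G$ is $\omega$-stable.

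We conclude as in the proof of \cite[Theorem 2.3]{PS}. An expansion of finite Lascar rank has a finite series of $\emptyset$-definable subgroups whose infinite factors are each internal to the conjugates of a type of Lascar rank one. None of these types has Morley rank one, because the corresponding factor would give an infinite $\omega$-stable section of $G$. By Buechler's dichotomy \cite{Buechler} they are one-based, and by \cite[Corollary 12]{Wagner} so is the expansion.

(3) If $G$ is divisible, it is strongly minimal with the DMP. It then has a strongly minimal expansion defining a field, by Theorem \ref{Expansions} if it is countable and by \cite{Hr} otherwise. If $G$ is not divisible, the subgroups $q^lG$ are strictly decreasing for some prime $q$. In an expansion of Lascar rank one all non-algebraic $1$-types are generic, so none of them has ordinal Morley rank. By Buechler's dichotomy the expansion is one-based.
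\end{proof}

\begin{ex}
The subgroup of $\Q$ generated by the inverses of the primes has proper superstable expansions of finite rank, and all of them are one-based. The groups $\Z[1/2]$ and $\Z_{(p)}$ have expansions of Lascar rank two interpreting a field. So does every proper elementary extension of $(\Z,+,0)$, because its quotient by $\Z$ is divisible and non-trivial.
\end{ex}

\section{Generalizations}

We close with two further consequences of the proof and some questions.

First, the restriction to countable structures is not needed in the strongly minimal case. Two uncountable strongly minimal structures of the same cardinality are saturated, so Hrushovski's theorem applies to them. Together with Theorem \ref{Main} this gives the following.

\begin{proposition}
Two strongly minimal structures with the DMP, in countable languages, can be identified along a bijection so as to form a strongly minimal structure if and only if they have the same cardinality.
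\end{proposition}

Secondly, the Henkin construction may start from an arbitrary condition. For $\rho=k=1$, the theory $T_\emptyset$ is a fusion in the sense of Hrushovski, and no single sentence distinguishes it from the structures built here.

\begin{proposition}
Every sentence of $T_\emptyset$ holds in a structure obtained by identifying $M$ with $D^k$ as in Theorem \ref{Main}. Hence some ultraproduct of such structures is a model of $T_\emptyset$.
\end{proposition}
\begin{proof}
Given $\sigma\in T_\emptyset$, start the construction with the condition $(\emptyset,\sigma)$. The second assertion follows from \L o\'s's theorem.
\end{proof}

Our method needs the DMP, and it gives no control over automorphisms or over fusions which share a group structure. We therefore leave the following open.

\begin{question}
\
\begin{itemize}
\item Does every strongly minimal structure in a countable language have a proper strongly minimal expansion?
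\item Does $\overline{\F}_p$ have a proper strongly minimal expansion of which the Frobenius map is an automorphism?
\item Does $\overline{\Q}$ have an expansion of finite Morley rank which defines a proper infinite multiplicative subgroup?
\end{itemize}
\end{question}

\begin{thebibliography}{99}

\bibitem{BMZ} A. Baudisch, A. Martin-Pizarro and M. Ziegler, Hrushovski's fusion, in \emph{Algebra, Logic, Set Theory: Festschrift f\"ur Ulrich Felgner}, College Publications, 2007.

\bibitem{Buechler} S. Buechler, The geometry of weakly minimal types, \emph{J. Symbolic Logic} 50 (1985), 1044--1053.

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.

\bibitem{Conant} G. Conant, Stability and sparsity in sets of natural numbers, arXiv:1701.01387.

\bibitem{CDHJR} G. Conant, C. d'Elb\'ee, Y. Halevi, L. Jimenez and S. Rideau-Kikuchi, Enriching a predicate and tame expansions of the integers, arXiv:2203.07226.

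\bibitem{CP} G. Conant and A. Pillay, Stable groups and expansions of $(\Z,+,0)$, \emph{Fund. Math.} 242 (2018), 267--279.

\bibitem{Gioiello} M. Gioiello, On U-ranks of superstable expansions of finitely generated Abelian groups, arXiv:2611.41183.

\bibitem{Hasson} A. Hasson, Interpreting structures of finite Morley rank in strongly minimal sets, \emph{Ann. Pure Appl. Logic} 145 (2007), 96--114.

\bibitem{Hr} E. Hrushovski, Strongly minimal expansions of algebraically closed fields, \emph{Israel J. Math.} 79 (1992), 129--151.

\bibitem{Macintyre} A. Macintyre, On $\omega_1$-categorical theories of abelian groups, \emph{Fund. Math.} 70 (1971), 253--270.

\bibitem{Marker} D. Marker, A strongly minimal expansion of $(\omega,s)$, \emph{J. Symbolic Logic} 52 (1987), 205--207.

\bibitem{PS} D. Palac\'in and R. Sklinos, On superstable expansions of free abelian groups, \emph{Notre Dame J. Form. Log.} 59 (2018), 157--169; arXiv:1405.0568.

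\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{PiSt} A. Pillay and C. Steinhorn, Discrete o-minimal structures, \emph{Ann. Pure Appl. Logic} 34 (1987), 275--289.

\bibitem{Prest} M. Prest, \emph{Model Theory and Modules}, Cambridge University Press, 1988.

\bibitem{Wagner} F. O. Wagner, Some remarks on one-basedness, \emph{J. Symbolic Logic} 69 (2004), 34--38.

\bibitem{Ziegler} M. Ziegler, Fusion of structures of finite Morley rank, in \emph{Model Theory with Applications to Algebra and Analysis}, Vol.~1, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
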